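\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{Def}{DEFINITION}[section]
\newtheorem{Theo}[Def]{THEOREM}
\newtheorem{Prop}[Def]{PROPOSITION}
\newtheorem{Rem}[Def]{REMARK}
\newtheorem{Lem}[Def]{LEMMA}
\newtheorem{Ex}[Def]{EXAMPLE}
\newtheorem*{Theo2}{THEOREM}
\DeclareMathOperator{\hess}{hess}
\DeclareMathOperator{\vol}{vol}
\newcommand{\R}{\mathbb{R}}

\title[Monge--Amp\`ere structures with a toric solution]{Elliptic
Monge--Amp\`ere structures of divergence type with a toric solution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An elliptic Monge--Amp\`ere structure of divergence type on a
$4$-manifold is a pair of closed $2$-forms spanning a positive plane at
each point. Donaldson asked whether a closed manifold with such a pair
is complex-symplectic. We prove that it is, as soon as one
homologically essential embedded torus solves the equation. The pair
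then extends to a positive triple of closed forms, so the manifold is
a K3 surface or a torus. The main step is a Harnack inequality for the
areas of the toric solutions, which holds without a taming form. For
arbitrary pairs we give only a conditional answer: a degree argument
reduces the question to the conjectured estimates for the almost
K\"ahler Calabi--Yau equation.
\end{abstract}

\maketitle

\section{Introduction}

The equation of optimal transport in the plane,
\begin{equation}\label{transport}
b(\nabla f)\hess(f)=c(q),\qquad b,c>0,
\end{equation}
says that two closed $2$-forms vanish on the graph of $df$, namely
$$
\omega_1=dq_1\wedge dp_1+dq_2\wedge dp_2,\qquad
\omega_2=b(p)\,dp_1\wedge dp_2-c(q)\,dq_1\wedge dq_2 .
$$
More generally, in Lychagin's theory a Monge--Amp\`ere structure on a
$4$-manifold $X$ consists of a symplectic form $\Omega$ and a $2$-form
$\omega$ which is effective: $\omega\wedge\Omega=0$. Its generalized
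solutions are the surfaces on which both forms vanish. When the
pfaffian $pf(\omega)=\omega^2/\Omega^2$ is positive, the structure is
elliptic and the solutions are the holomorphic curves of an almost
complex structure $J$. Lychagin and Rubtsov (see \cite{LRC}) proved:

\begin{Prop}\label{LR}
$J$ is integrable if and only if $d\big(\omega/\sqrt{pf(\omega)}\big)=0$.
\end{Prop}

In that case $X$ is complex-symplectic, and if it is closed it is a K3
surface, a torus or a primary Kodaira surface. Banos \cite{B} found the
corresponding criterion in dimension $6$, where closed elliptic
structures are (pseudo) Calabi--Yau structures.

The condition of Proposition \ref{LR} is very restrictive. For
\eqref{transport} it forces $b$ and $c$ to be constant. It is much more
common for an equation to be of \emph{divergence type}, meaning that
$\omega+x\Omega$ is closed for some function $x$. An elliptic structure
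of this type gives a \emph{definite pair}: two closed forms
$\omega_1=\Omega$ and $\omega_2=\omega+x\Omega$ for which the matrix
$(\omega_i\wedge\omega_j)$ is everywhere positive definite. Orthogonal
pairs were studied by Geiges \cite{Ge}. Does this weaker condition
still lead to Calabi--Yau geometry? This is the first half of
Donaldson's Question 3 in \cite{D}:

\medskip
\emph{Does a closed $4$-manifold with a definite pair admit a
complex-symplectic structure?}
\medskip

The second half concerns positive triples of closed forms, and was
recently answered in \cite{O2}. A third form tames $J$, so it bounds
the area of holomorphic curves in terms of their homology class. A pair
gives no such bound, since both forms vanish on the curves. We show
that a single compact solution produces the missing form. A \emph{toric
solution} is an embedded torus on which $\omega_1$ and $\omega_2$
vanish.

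\begin{Theo2}{\bf\ref{theo}.}
Let $(\omega_1,\omega_2)$ be a definite pair on a closed connected
$4$-manifold $X$, with a toric solution whose class in $H_2(X;\R)$ is
not zero. Then there is a closed form $\omega_3$ such that
$(\omega_1,\omega_2,\omega_3)$ is a positive triple. Consequently $X$
is diffeomorphic to the K3 surface or to $T^4$, and $\omega_1$ is the
K\"ahler form of a hyperk\"ahler metric.
\end{Theo2}

The existence of $\omega_3$ is proved here from classical results. The
last sentence then follows from \cite{O2}. We assume no symmetry, no
bound on the Nijenhuis tensor, and nothing about the topology of $X$.

We do not prove that toric solutions always exist, so Donaldson's
question is not settled in full. For arbitrary pairs we obtain the
following conditional result. Property (CY), stated in Definition
\ref{CY}, is the almost K\"ahler case of Conjecture 1 of \cite{D},
uniform in compact families. To our knowledge it is open.

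\begin{Theo2}{\bf\ref{theo2}.}
If a closed connected $4$-manifold with a definite pair has property
{\rm (CY)}, then it is complex-symplectic.
\end{Theo2}

Donaldson gave an implication of this kind for triples, assuming also
an involution which keeps the cohomology class of the solution fixed
\cite[\S5.3]{D}. We replace the involution by a Borsuk--Ulam argument
on the circle of forms $\cos\theta\,\omega_1+\sin\theta\,\omega_2$.

The idea behind Theorem \ref{theo} is to treat generalized solutions
as special Lagrangian surfaces, as proposed in \cite{B}. They deform as
in McLean's theorem \cite{Mc}, and their moduli space has an $L^2$
metric like that of Hitchin \cite{Hi}. With this metric we show that the
logarithm of the area of the solution through a point has bounded
gradient on average, over every region swept out by solutions. The
level set method of De Giorgi and Stampacchia turns this into a
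pointwise bound. Torus fibrations also underlie \cite{O2}, following a
proposal of T.-J. Li. There the fibration is obtained from the third
form, and here the third form is obtained from the fibration.

Section 2 recalls the algebra of definite pairs and the results we
quote. Section 3 studies toric solutions and proves the Harnack
inequality. Section 4 contains the proofs of the two theorems. A lemma
on holomorphic spheres is left to the appendix.

\section{Effective forms and definite pairs}

Throughout, $X$ is closed and connected, all data are smooth, and
$(\omega_1,\omega_2)$ is a definite pair. We orient $X$ by
$\omega_1^2$. The effective part of $\omega_2$ has positive pfaffian,
so there is a unique decomposition
$$
\omega_2=x\,\omega_1+y\,\omega',\qquad y>0,\quad
\omega'\wedge\omega_1=0,\quad \omega'^2=\omega_1^2 .
$$
The form $\Theta=\omega_1+i\omega'$ is decomposable, and it is of type
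$(2,0)$ for a unique almost complex structure $J$. In particular
$c_1(J)=0$. The complex lines of $J$ are exactly the planes on which
$\omega_1$ and $\omega_2$ vanish. In the same way, any positive plane
field in $\Lambda^2$ is the bundle of anti-invariant forms of an almost
complex structure, defined up to sign. A form which tames this structure
spans a positive $3$-plane together with the given plane.

Fix a $J$-Hermitian metric $g$ with $|\omega_1|^2=2$, and put
$F=g(J\cdot,\cdot)$. The form $F$ need not be closed.

Let $\phi:\Sigma\to X$ be a $J$-holomorphic map from a Riemann surface
and $v$ a section of $\phi^*TX$. Set $\alpha_v=\omega_1(v,d\phi\,\cdot)$.
The form $\Theta(v,d\phi\,\cdot)$ has type $(1,0)$, so it equals
$\alpha_v+i*\alpha_v$. Hence
\begin{equation}\label{A}
\omega_2(v,d\phi\,\cdot)=A\alpha_v,\qquad\text{where }
A\alpha=x\,\alpha+y*\alpha .
\end{equation}
Where $\phi$ is an immersion, $v\mapsto\alpha_v$ vanishes on the tangent
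plane and is an isometry from the normal plane to $T^*\Sigma$. Fix a
constant $\kappa$ such that $\sqrt{x^2+y^2}\le\kappa$ and
$y\ge\kappa^{-1}$ on $X$. For the $L^2$ norm on $1$-forms we then have
\begin{equation}\label{coercive}
\|A\alpha\|\le\kappa\|\alpha\|,\qquad
\int_\Sigma\alpha\wedge A\alpha\ge\kappa^{-1}\|\alpha\|^2 .
\end{equation}

\begin{Ex}
Let $X$ be a nilmanifold with invariant coframe $e^1,\dots,e^4$, where
$de^4=e^1\wedge e^2$ and the other forms are closed. Put
$\omega_1+i\omega_2=(e^1+ie^2)\wedge(e^3+ie^4)$. This is a Kodaira
surface. The tori $e^1=e^2=0$ are solutions, but they are dual to a
multiple of the exact form $e^1\wedge e^2$, so no closed form tames $J$.
The homological hypothesis in Theorem \ref{theo} is therefore needed.
\end{Ex}

An \emph{irreducible curve} is the image of a simple $J$-holomorphic
map from a closed connected surface. A \emph{positive current} is an
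integral of unit bivectors $w\wedge Jw$ against a finite positive
measure. We use three classical facts. None of them assumes a taming
form.
\begin{enumerate}[(a)]
\item Distinct irreducible curves meet in finitely many points, each
contributing positively to their intersection number. An irreducible
curve $E$ of genus $\gamma$ is embedded outside a finite set. Since
$c_1=0$, it satisfies $E^2\ge2\gamma-2$, with equality exactly when it
is embedded \cite[Appendix E]{MS}.
\item A sequence of $J$-holomorphic tori of bounded area has a
subsequence which converges, as currents and in Hausdorff distance, to
a cycle $\sum m_iE_i$ with connected support. The $m_i$ are positive
integers and the $E_i$ are irreducible curves of genus at most one
\cite{Gr,Ye}.
\item If no nonzero positive current is exact, then a closed form
tames $J$ \cite{Su}.
\end{enumerate}
We also quote two recent results.

\begin{Theo}[\cite{O1,O2}]\label{quoted}
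Let $X$ be a closed connected $4$-manifold.
\begin{enumerate}
\item An almost complex structure on $X$ which is tamed by a symplectic
form is compatible with a symplectic form.
\item If $X$ has a positive triple of closed $2$-forms, then $X$ is
diffeomorphic to the K3 surface or to $T^4$. Each nonzero constant
combination of the three forms is the K\"ahler form of a hyperk\"ahler
metric.
\end{enumerate}
\end{Theo}

\section{Geometry of toric solutions}

\subsection{Deformations}

Let $\phi:\Sigma\to X$ be $J$-holomorphic, with $\Sigma$ closed and
connected. Call a $1$-form $\alpha$ on $\Sigma$ \emph{$A$-harmonic} if
$d\alpha=dA\alpha=0$.

\begin{Lem}\label{hodge}
Every closed $1$-form $\beta$ on $\Sigma$ is cohomologous to a unique
$A$-harmonic form $\alpha$, and $\|\alpha\|\le\kappa^2\|\beta\|$. If
$\Sigma$ is a torus, a nonzero $A$-harmonic form has no zeros.
\end{Lem}

\begin{proof}
By \eqref{coercive}, the Lax--Milgram lemma and elliptic regularity,
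$f\mapsto dA\,df$ is an isomorphism from functions modulo constants to
$2$-forms of integral zero. This gives existence and uniqueness. Since
$A\alpha$ is closed,
$$
\kappa^{-1}\|\alpha\|^2\le\int\alpha\wedge A\alpha
=\int\beta\wedge A\alpha\le\kappa\|\beta\|\,\|\alpha\| .
$$
Next, $y\,d{*\alpha}=-dx\wedge\alpha-dy\wedge*\alpha$. So the
$(1,0)$-form $\zeta=\alpha+i*\alpha$ satisfies
$|\bar\partial\zeta|\le C|\zeta|$. If $\zeta\not\equiv0$, the similarity
principle shows that its zeros are isolated and have positive index.
The canonical bundle of a torus has degree zero, so there are none.
\end{proof}

\begin{Lem}\label{tube}
A toric solution $L$ has a neighbourhood $L\times D^2$ in which every
torus $L\times\{z\}$ is a solution.
\end{Lem}

\begin{proof}
To a small normal field $v$ of class $C^{1,1/2}$ associate the pull-backs
of $\omega_1$ and $\omega_2$ by $\exp v:L\to X$. These are $2$-forms of
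class $C^{0,1/2}$ with integral zero. By Cartan's formula and \eqref{A},
the derivative of this map at $0$ is
$v\mapsto(d\alpha_v,dA\alpha_v)$. It is onto: first prescribe
$d\alpha_v$, then add a suitable $df$. Its kernel consists of the
$A$-harmonic forms and has dimension two.

The implicit function theorem and elliptic regularity give a smooth
two-parameter family of solutions. By Lemma \ref{hodge}, its variation
fields span the normal plane at every point of $L$. The family therefore
fibres a neighbourhood of $L$.
\end{proof}

Let $e\in H_2(X;\R)$ be the class of a toric solution with its complex
orientation. Then $e^2=0$. Let $B$ be the set of all toric solutions in
the class $e$, and $U$ their union. By (a) they are pairwise disjoint.
By Lemma \ref{tube}, $U$ is open, $B$ is a smooth surface, and the
projection $\pi:U\to B$ is a torus bundle. We orient $B$ by the complex
orientation of the normal planes. Put
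$$
a(L)=\int_LF,\qquad u=\log a\circ\pi:U\to\R .
$$

\subsection{Variation of the area}

\begin{Prop}\label{gradient}
Let $C_0=\kappa^4\sup_X|dF|$. For every Borel set $Q\subset B$,
$$
\int_{\pi^{-1}(Q)}|\nabla u|\,dV\le C_0\vol(\pi^{-1}(Q)).
$$
\end{Prop}

\begin{proof}
The space $T_LB$ consists of the normal fields $v$ for which $\alpha_v$
is $A$-harmonic. Give $B$ the metric $h(v,v)=\int_L|v|^2=\|\alpha_v\|^2$.
Choose an $h$-orthonormal basis $v_1,v_2$ of $T_LB$ with $da(v_2)=0$,
and write $\alpha_j=\alpha_{v_j}$. Along $L$ the volume element of $X$
is $|v_1\wedge v_2|$ times the product of the area elements of $L$ and
of $(B,h)$. It is thus enough to prove
\begin{equation}\label{two}
\int_L|\nabla u|\,|v_1\wedge v_2|\le\sup|dF|,
\qquad \int_L|v_1\wedge v_2|\ge\kappa^{-4}.
\end{equation}

By Cauchy--Schwarz, $\int_L|v_j|\le\sqrt a$. Therefore
$$
|du(v_1)|=\frac1a\Big|\int_Li_{v_1}dF\Big|\le\frac{\sup|dF|}{\sqrt a}.
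$$
At each point of $L$, the covector $du$ vanishes on $TL$ and on $v_2$.
Hence $|\nabla u|\,|v_1\wedge v_2|=|du(v_1)|\,|v_2|$. Integration gives
the first inequality in \eqref{two}.

The closed form $A\alpha_1$ is cohomologous to an $A$-harmonic form
$s\alpha_1+t\alpha_2$. By Lemma \ref{hodge} and \eqref{coercive} we have
$|t|\le\kappa^3$, and
$$
\kappa^{-1}\le\int_L\alpha_1\wedge A\alpha_1
=t\int_L\alpha_1\wedge\alpha_2 .
$$
Since $|\alpha_1\wedge\alpha_2|=|v_1\wedge v_2|$, the second inequality
follows.
\end{proof}

\subsection{Limits of bounded area}

\begin{Def}
A \emph{fibre} is a limit, in the sense of {\rm (b)}, of a sequence in
$B$ with bounded area. Its support is denoted by $|C|$.
\end{Def}

\begin{Lem}\label{limit}
Let $C=\sum m_iE_i$ be a fibre. Then $E_i\cdot e=0$ for all $i$. Either
$C\in B$, or $|C|$ is disjoint from $U$ and all the $E_i$ have genus
zero.
\end{Lem}

\begin{proof}
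Intersecting $E_i$ with a member of $B$ other than $E_i$ gives
$E_i\cdot e\ge0$. As $\sum m_iE_i\cdot e=e^2=0$, all these numbers
vanish. So each $E_i$ belongs to $B$ or is disjoint from $U$. Moreover
$m_iE_i^2\le E_i\cdot C=0$.

Suppose that some $E_i$ has genus one. By (a) it is embedded, so it has
a fibred neighbourhood as in Lemma \ref{tube}. Let $L_n\in B$ converge
to $C$. For large $n$, the torus $L_n$ meets one of the tori in this
neighbourhood and has intersection number zero with it. Hence they
coincide. Thus $[E_i]=e$ and $C=E_i\in B$.
\end{proof}

\subsection{The Harnack inequality}

\begin{Theo}\label{harnack}
The set $U$ has full measure in $X$. There is a constant $C$, depending
only on $(X,\omega_1,\omega_2,g)$ and not on $e$, such that
$$
a(L)\le C\,a(L')\qquad\text{for all }L,L'\in B .
$$
\end{Theo}

\begin{proof}
Extend $u$ by $+\infty$ outside $U$, and let
$u_k=\max(-k,\min(u,k))$. This function is locally Lipschitz outside
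the closed set
$$
Z_k=\overline{\{u\le k\}}\setminus U .
$$
By (b) and Lemma \ref{limit}, every point of $Z_k$ lies on a nonconstant
holomorphic sphere. So $Z_k$ has three-dimensional Hausdorff measure
zero, by Lemma \ref{spheres} in the appendix. In a chart, almost every
line parallel to a coordinate axis therefore misses $Z_k$, and $u_k$ is
locally absolutely continuous on such lines. Together with Proposition
\ref{gradient}, this gives
$$
u_k\in W^{1,1}(X),\qquad
\nabla u_k=\mathbf 1_{\{|u|<k\}}\nabla u,\qquad
\|\nabla u_k\|_{L^1}\le C_0\vol(X).
$$
The $u_k$ are uniformly bounded on a fixed small ball in $U$. By the
Poincar\'e inequality they are bounded in $L^1(X)$. Letting $k\to\infty$
we obtain $u\in W^{1,1}(X)$. In particular $X\setminus U$ has measure
zero.

Let $C_1$ be a constant such that
$\|f\|_{L^{4/3}}\le C_1\|\nabla f\|_{L^1}$ whenever $f$ vanishes on at
least half of the volume of $X$. Put $C_2=C_1(C_0+1)$, and let $m$ be a
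median of $u$. For $k\ge m$ set
$$
V(k)=\vol\{u>k\},\qquad I(k)=\int_X(u-k)_+\,dV .
$$
Then $I'=-V$ almost everywhere. Up to a null set, $\{u>k\}$ is a union
of members of $B$. H\"older's inequality and Proposition \ref{gradient}
therefore give
$$
I(k)\le V(k)^{1/4}\,C_1\int_{\{u>k\}}|\nabla u|\,dV\le C_2V(k)^{5/4}.
$$
So $(I^{1/5})'\le-\frac15C_2^{-4/5}$ as long as $I>0$. Since
$I(m)\le C_2\vol(X)^{5/4}$, the function $I$ vanishes for
$k\ge m+5C_2\vol(X)^{1/4}$. The same argument applies to $-u$. As $u$ is
continuous on $U$, we conclude that $|u-m|\le5C_2\vol(X)^{1/4}$
everywhere on $U$.
\end{proof}

\section{Definite pairs and associated geometric structures}

\subsection{The partition into fibres}

In this subsection and the next we assume $e\ne0$. For a fibre
$C=\sum m_iE_i$, the relations $E_i\cdot C=0$ give the identity behind
Zariski's lemma:
\begin{equation}\label{zariski}
\Big(\sum c_im_iE_i\Big)^2=-\sum_{i<j}(c_i-c_j)^2m_im_j\,E_i\cdot E_j .
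\end{equation}
Since $|C|$ is connected, a real combination of the $E_i$ has
nonpositive square, and has square zero only if it is a multiple of
$C$.

\begin{Lem}\label{partition}
Each $p\in X$ lies on exactly one fibre $C_p$. This fibre depends
continuously on $p$, both as a current and in Hausdorff distance.
\end{Lem}

\begin{proof}
By Theorem \ref{harnack}, $U$ is dense and $a$ is bounded. So (b) gives
a fibre through $p$.

Suppose that two fibres $C$ and $C'$ meet. A component $E$ of $C'$
satisfies $E\cdot C=0$. If it meets $|C|$, it is therefore a component
of $C$. By connectedness and symmetry, $|C|=|C'|$. By \eqref{zariski},
$C'$ is a multiple of $C$. Both have class $e\neq0$, so $C'=C$.

Let $p_n\to p$. Choose $L_n\in B$ within $1/n$ of $C_{p_n}$, both in
Hausdorff distance and in a metric for weak convergence of currents of
bounded mass. Every subsequential limit of the $L_n$ is a fibre through
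$p$, hence equals $C_p$. This proves continuity.
\end{proof}

The compact set $Z=X\setminus U$ is the union of the fibres which are
not in $B$. By Lemmas \ref{limit} and \ref{spheres}, its
three-dimensional Hausdorff measure is zero. We shall not need to know
that there are finitely many such fibres, because of the next lemma.

\begin{Lem}\label{clopen}
Let $C$ be a fibre in $Z$ and $N$ an open neighbourhood of $|C|$. There
is a set $W$, open and closed in $Z$, such that $|C|\subset W\subset N$.
\end{Lem}

\begin{proof}
The set $N'=\{p:|C_p|\subset N\}$ is open. Near a smooth point of $|C|$,
choose coordinates $(z,w)\in\R^2\times\R^2$ on a small product of discs
in $N'$, in which $|C|=\{w=0\}$. The Lipschitz map $(z,w)\mapsto(z,|w|)$
sends the part of $Z$ in this chart to a null set of $\R^3$. Hence some
disc $\Delta=\{z=z_0,\ |w|\le r\}$ has boundary disjoint from $Z$.

For $p\in Z$ the intersection number $C_p\cdot\Delta$ is defined. It is
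the integral over $C_p$ of a fixed smooth form, namely a Thom form of
$\Delta$ cut off near $\partial\Delta$. So it is a continuous function
$Z\to\mathbb Z$, and it is not zero on $|C|$. Let $W$ be the set where
it is not zero. For $p\in W$, the fibre $C_p$ meets $\Delta\subset N'$,
so $p\in N$.
\end{proof}

\subsection{Construction of the third form}

\begin{Theo}\label{theo}
Let $(\omega_1,\omega_2)$ be a definite pair on a closed connected
$4$-manifold $X$, with a toric solution whose class in $H_2(X;\R)$ is
not zero. Then there is a closed form $\omega_3$ such that
$(\omega_1,\omega_2,\omega_3)$ is a positive triple. Consequently $X$
is diffeomorphic to the K3 surface or to $T^4$, and $\omega_1$ is the
K\"ahler form of a hyperk\"ahler metric.
\end{Theo}

\begin{proof}
\emph{Step 1: some closed $2$-form $\sigma$ has positive integral on
every component of every fibre.}

Each reducible fibre has a component of negative square, and distinct
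fibres are disjoint. So there are at most $b_2(X)$ reducible fibres
$C^j$. The component of an irreducible fibre has class a positive
multiple of $e$. By separation in the finite-dimensional space
$H_2(X;\R)$, it suffices to exclude a nontrivial relation
$$
c\,e+\sum_j[D_j]=0,
$$
where $c\ge0$ and $D_j$ is a nonnegative combination of the components
of $C^j$. Squaring gives $\sum D_j^2=0$. By \eqref{zariski},
$D_j=c_jC^j$ with $c_j\ge0$. Then $(c+\sum c_j)e=0$, so the relation is
trivial.

\smallskip
\emph{Step 2: $T(\sigma)>0$ for every nonzero closed positive current
$T$ supported in $Z$.}

Suppose first that $T$ is supported on a single fibre $\sum m_iE_i$.
Outside a finite set, the support of this fibre is a smooth surface with
one connected component for each $E_i$. The constancy theorem
\cite[4.1.31]{Fe} gives $T=\sum c_i[E_i]$ there, with $c_i\ge0$. A
closed $2$-current of finite mass supported on a finite set vanishes.
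So the equality holds on $X$, and $T(\sigma)>0$.

In general, suppose that $T(\sigma)\le0$. By Lemma \ref{clopen}, for
each $n$ we can divide $Z$ into finitely many disjoint compact sets,
each within distance $1/n$ of a fibre. The restrictions of $T$ to these
sets are closed and positive. One of them is nonzero and is nonpositive
on $\sigma$. Normalize it to have mass one, and call it $T_n$. By Lemma
\ref{partition}, a subsequence of the $T_n$ converges to a closed
positive current of mass one which is supported on a single fibre and is
nonpositive on $\sigma$. This contradicts the first case.

\smallskip
\emph{Step 3: every exact positive current $T$ is zero.}

Let $\nu\ge0$ be a compactly supported $2$-form on $B$. Then $\pi^*\nu$
is a smooth closed form on $X$, so $T(\pi^*\nu)=0$. This form is
nonnegative on complex lines. Where it is not zero, it is positive on
all complex lines except the one tangent to the fibre. As $\nu$ is
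arbitrary, $T$ is tangent to the fibres on $U$.

Disintegrate $\mathbf 1_UT$ over $B$. For a $1$-form $\beta$ on $X$ and
$\psi\in C_c^\infty(B)$, tangency gives
$$
T\big((\psi\circ\pi)\,d\beta\big)=T\big(d((\psi\circ\pi)\beta)\big)=0 .
$$
So almost every piece of the disintegration is a closed current on a
torus $L\in B$, hence a multiple of $[L]$. Thus
$\mathbf 1_UT=\int_B[L]\,d\lambda(L)$ for a positive measure $\lambda$,
and this current is closed on $X$. It follows that $\mathbf 1_ZT$ is
closed too. Now
$$
0=T(\sigma)=\lambda(B)\,\langle[\sigma],e\rangle+(\mathbf 1_ZT)(\sigma).
$$
By Steps 1 and 2, $\lambda=0$ and $\mathbf 1_ZT=0$.

\smallskip
By (c), a closed form $\omega_3$ tames $J$, and so
$(\omega_1,\omega_2,\omega_3)$ is a positive triple. The remaining
assertions follow from Theorem \ref{quoted}(2).
\end{proof}

\begin{Rem}
The theorem produces structures of the kind studied in \cite{B}. On
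$X\times T^2$, the form $\rho=ds\wedge\omega_1+dt\wedge\omega_2$ is
closed, and it is the real part of the decomposable form
$(ds+x\,dt-iy\,dt)\wedge\Theta$. By Theorem \ref{quoted}(1) we may take
$\omega_3$ compatible with $J$. Then $\rho$ is effective for
$\Omega=\omega_3-ds\wedge dt$, and $(\Omega,\rho)$ is an elliptic
Monge--Amp\`ere structure in dimension $6$ with definite metric.
\end{Rem}

\subsection{Arbitrary pairs}

We no longer assume that a toric solution exists. The result of this
subsection depends on the following unproved property.

\begin{Def}\label{CY}
$X$ has property {\rm (CY)} if the following holds for every compact
smooth family $(K_s,\sigma_s,\mu_s)$, where $K_s$ is an almost complex
structure, $\sigma_s$ a compatible symplectic form and $\mu_s$ a volume
form: the $K_s$-compatible symplectic forms $\tau$ with
$[\tau]=[\sigma_s]$ and $\tau^2=\mu_s$ are bounded in $C^\infty$,
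uniformly in $s$.
\end{Def}

\begin{Theo}\label{theo2}
Suppose that $X$ has property {\rm (CY)}, and put
$\omega_\theta=\cos\theta\,\omega_1+\sin\theta\,\omega_2$. For some
$\theta$ there is a closed form $\tau$ with $\tau\wedge\omega_\theta=0$
and $\tau^2=\omega_\theta^2$. Thus $\omega_\theta+i\tau$ is a
complex-symplectic structure.
\end{Theo}

\begin{proof}
The first Chern class of $\omega_1$ vanishes, because $\omega'$ and $F$
trivialize the anti-invariant bundle of a compatible almost complex
structure. Hence $b^+\le3$ by the theorem of Bauer \cite{Ba} and Li
\cite{Li}. Clearly $b^+\ge2$.

Let $K_\theta$ be the almost complex structure with anti-invariant
bundle $\langle\omega_\theta,F\rangle$ which is tamed by
$\omega_{\theta+\pi/2}$. Then $K_{\theta+\pi}=-K_\theta$. By Theorem
\ref{quoted}(1), $K_\theta$ has a compatible symplectic form
$\sigma_\theta$. For $0\le t\le1$ set
$$
\mu_{\theta,t}=(1-t)\sigma_\theta^2+t\,c_\theta\,\omega_\theta^2,
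\qquad c_\theta=[\sigma_\theta]^2/[\omega_\theta]^2 .
$$
For exact $2$-forms $\gamma$ such that $\tau=\sigma_\theta+\gamma$ tames
$K_\theta$, define
$$
\Psi_t(\theta,\gamma)=\Big(\gamma\wedge\omega_\theta,\ \gamma\wedge F,\
\tfrac12(\tau^2-\mu_{\theta,t})\Big).
$$
This map takes values in the space $Y$ of triples of $4$-forms whose
first and third members have integral zero. We work in Sobolev spaces
of high order; zeros are smooth by ellipticity \cite[\S2]{D}. After
rescaling $\tau$, a zero of $\Psi_1$ proves the theorem.

The derivative of $\Psi_t$ in $\gamma$ records the self-dual part of an
exact form, for the conformal structure with
$\Lambda^+=\langle\omega_\theta,F,\tau\rangle$. By Hodge theory it is
injective. Its image is the annihilator of the triples of functions
$(f_1,f_2,f_3)$ for which $f_1\omega_\theta+f_2F+f_3\tau$ is closed.
These triples form a space of dimension $b^+$ containing $(1,0,0)$ and
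$(0,0,1)$. The cokernel in $Y$ therefore has dimension $b^+-2$.

\smallskip
\emph{First case: $b^+=2$, or some $K_\theta$ has a closed
anti-invariant form $f_1\omega_\theta+f_2F$ outside $\R\omega_\theta$.}

Fix such a $\theta$, or any $\theta$ if $b^+=2$. If $b^+=3$, then
$\Psi_t$ takes values in the hyperplane of $Y$ annihilated by
$(f_1,f_2,0)$, and we replace $Y$ by this hyperplane. The derivative in
$\gamma$ is now an isomorphism at every zero. The set of $t$ for which
a zero exists contains $0$, is open, and is closed by (CY).

\smallskip
\emph{Second case: $b^+=3$, and for every $\theta$ the closed
$K_\theta$-anti-invariant forms are the multiples of $\omega_\theta$.}

We first choose $\sigma_\theta$ smoothly in $\theta$, by the elliptic
correction used in \cite{O2}. Let $R_\theta$ be the orthogonal
projection onto $\langle\omega_\theta,F\rangle$. On sections of this
bundle, $R_\theta dd^*$ is elliptic and self-adjoint with kernel
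$\R\omega_\theta$. Its Green operator $G_\theta$ and the projection
$P_\theta$ onto its kernel are therefore smooth in $\theta$. If $\sigma$
is a symplectic form compatible with $K_{\theta_0}$, then
$$
\sigma-(P_\theta+dd^*G_\theta)R_\theta\sigma
$$
is closed and $K_\theta$-invariant, and it is positive for $\theta$ near
$\theta_0$. A partition of unity on the circle gives a smooth family
$\sigma_\theta$. Replacing it by $\sigma_\theta-\sigma_{\theta+\pi}$, we
arrange that $\sigma_{\theta+\pi}=-\sigma_\theta$.

Now
$$
\Psi_t(\theta+\pi,-\gamma)=\iota\,\Psi_t(\theta,\gamma),\qquad
\iota=\mathrm{diag}(1,-1,1).
$$
So $\Psi_t$ is a Fredholm section of index zero of a bundle over the
quotient by the free involution
$(\theta,\gamma)\mapsto(\theta+\pi,-\gamma)$. By (CY), the zero set for
$0\le t\le1$ is compact. The mod $2$ Euler number of the section is thus
independent of $t$. We show that it equals one at $t=0$.

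At a zero of $\Psi_0$, the positive $(1,1)$-forms $\tau$ and
$\sigma_\theta$ have the same square. Hence $\gamma^2\le0$, with
equality only where $\gamma=0$. Since $\int\gamma^2=0$, we get
$\gamma=0$, as in \cite[Proposition 1]{D}. The zero set is therefore the
circle $\R/\pi\mathbb Z$, and the kernel of the derivative is its
tangent line. The Euler number is then the first Stiefel--Whitney number
of the cokernel line bundle.

Let $H_\theta$ be the space of closed sections of
$\langle\omega_\theta,F,\sigma_\theta\rangle$. It is a maximal positive
subspace of $H^2(X;\R)$, and $H_{\theta+\pi}=H_\theta$. Choose
$\eta_\theta$, continuous in $\theta\in\R$, so that
$(\omega_\theta,\sigma_\theta,\eta_\theta)$ is a basis of $H_\theta$.
The coefficients of
$\eta_\theta=f_1\omega_\theta+f_2F+f_3\sigma_\theta$ span the dual of
the cokernel.

All maximal positive subspaces project isomorphically onto a fixed one.
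So the bases at $\theta$ and $\theta+\pi$ have the same orientation.
Their first two members differ by a sign. It follows that
$\eta_{\theta+\pi}$ is a positive multiple of $\eta_\theta$ modulo
$\omega_\theta$ and $\sigma_\theta$. At $\theta+\pi$ the coefficients of
$\eta_\theta$ are $(-f_1,f_2,-f_3)$, and $\iota$ carries them to
$-(f_1,f_2,f_3)$. The cokernel bundle is thus a M\"obius band. The Euler
number is one, and $\Psi_1$ has a zero.
\end{proof}

\section{Appendix}

\begin{Lem}\label{spheres}
For a definite pair, the union of the images of all nonconstant
$J$-holomorphic maps $S^2\to X$ has three-dimensional Hausdorff measure
zero.
\end{Lem}

\begin{proof}
Let $\phi$ be such a map, $D_\phi$ the linearized Cauchy--Riemann
operator, and $v\in\ker D_\phi$. The maps $\phi_s=\exp_\phi(sv)$ satisfy
$\bar\partial_J\phi_s=O(s^2)$. As $\omega_j$ vanishes on complex lines,
$\phi_s^*\omega_j=O(s^2)$. Differentiating in $s$ shows that $\alpha_v$
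is $A$-harmonic. Since $H^1(S^2)=0$, Lemma \ref{hodge} gives
$\alpha_v=0$. So $v$ lies in the image of $d\phi$ wherever
$d\phi\ne0$. By continuity, for every $z\in S^2$,
\begin{equation}\label{rank}
\dim\big(d\phi(T_zS^2)+\{v(z):v\in\ker D_\phi\}\big)\le2 .
\end{equation}

Let $\mathcal M_d$ be the set of these maps with $\dim\ker D_\phi=d$.
Fix $k>d$, and work in the separable Hilbert manifold of maps of Sobolev
class $H^{k+2}$, on which evaluation is of class $C^k$. Near
$\phi\in\mathcal M_d$, compose $\bar\partial_J$, in a local
trivialization, with a projection onto the image of $D_\phi$. The zero
set of the composite is a $d$-dimensional manifold $N$ containing all
nearby holomorphic maps. For $\phi'\in N\cap\mathcal M_d$, the space
$T_{\phi'}N$ contains $\ker D_{\phi'}$, so it equals this kernel.

By \eqref{rank}, the evaluation map $N\times S^2\to X$ has rank at most
two on $(N\cap\mathcal M_d)\times S^2$. Federer's form of Sard's theorem
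\cite[3.4.3]{Fe} says that the image of this set is null for Hausdorff
measure of dimension $2+d/k$, which is less than $3$. Countably many
such manifolds $N$ cover all the $\mathcal M_d$.
\end{proof}

\end{document}
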